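\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theor}{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Symmetric finite representability of $\ell^p$]{An elementary proof of the characterization of $\ell^p$-spaces symmetrically finitely represented in symmetric sequence spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin proved that a separable symmetric sequence space $X$ of fundamental type contains, for all $n$, almost isometric copies of $\ell^p_n$ spanned by disjoint equidistributed vectors if and only if $1/p$ lies between the Boyd indices of $X$. We give a short direct proof, based on counting the large entries of the sequence $(k^{-1/p})$. It needs neither spectral theory nor any part of the proof of Krivine's theorem. Moreover, it applies to every symmetric sequence space that is separable or has the Fatou property, of fundamental type or not. The description of the positive approximate eigenvalues of the doubling operator follows in the same generality.
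\end{abstract}

\maketitle

\section{Introduction.}
\label{Intro}

Tsirelson's space \cite{Tsi} contains no copy of $c_0$ or of any $\ell^p$. In finite dimensions the situation is different. By Krivine's theorem \cite{Kriv}, to each normalized basic sequence there corresponds a $p\in[1,\infty]$ such that, for every $n$, suitable $n$ blocks of the sequence are almost isometrically equivalent to the unit vector basis of $\ell^p_n$. Rosenthal \cite{Ros} located some of these exponents for a subsymmetric unconditional basis $\{e_k\}$ of a space in which $c_0$ is not finitely represented. Namely, one may take any $p$ between the lower and upper limits of $\log n/\log\|e_1+\dots+e_n\|$, and the blocks may be chosen equidistributed. This leads to the question of finding all $p$ for which such blocks exist.

We use the terminology of \cite{A}. Two sequences have {\it the same ordered distribution} if one is a permutation of the other.

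\begin{defin}
Let $X$ be a symmetric sequence space and $1\le p\le\infty$. Consider pairwise disjoint $x_1,\dots,x_n\in X$ with the same ordered distribution such that
\begin{equation}\label{def}
C^{-1}\|a\|_p\le\Big\|\sum_{k=1}^na_kx_k\Big\|_X\le C\|a\|_p,\qquad a\in\R^n.
\end{equation}
The space $\ell^p$ is {\it symmetrically finitely represented} in $X$ if such vectors exist for all $n\in\N$ and all $C>1$. It is {\it symmetrically block finitely represented} in the unit vectors $\{e_k\}$ if, in addition, the $x_k$ can be taken to be successive finite blocks. It is {\it crudely symmetrically finitely represented} in $X$ if such vectors exist for some $C$ and all $n$.
\end{defin}

We write ${\mathcal F}(X)$ and ${\mathcal F}_c(X)$ for the sets of $p$ having the first and the last of these properties. Astashkin answered the above question in terms of the Boyd indices $\alpha_X\le\beta_X$ (see Section \ref{prel} for definitions).

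\begin{theor}[{\cite[Theorem 5]{A}}]\label{Th:A}
If $X$ is a separable symmetric sequence space of fundamental type, then each of the three properties in Definition 1 holds exactly when $p\in[1/\beta_X,1/\alpha_X]$.
\end{theor}

The proof in \cite{A} passes through the doubling operator
$$
Dx:=\sum_{k\ge2}x_{\lfloor k/2\rfloor}e_k
$$
and has three parts. First, representability of $\ell^p$ is shown to be equivalent to $2^{1/p}$ being an approximate eigenvalue of $D$. This part follows the proofs of Krivine's theorem in \cite{Ros} and \cite[Chapter 11]{AK} (see also \cite{Lem}), with two successive limit spaces and common approximate eigenvectors for dilations by $2$ and by $3$. Next, $D$ is replaced by a shift on an auxiliary lattice. Finally, the approximate eigenvalues of the shift are found by a method going back to Kalton \cite{Kal}, together with the stability of the Fredholm index. The fundamental type hypothesis enters in this last part.

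Our main result (Theorem \ref{main}) is the conclusion of Theorem \ref{Th:A} for every symmetric sequence space that is separable or has the Fatou property, and its proof requires none of these three parts. The blocks are explicit: they are disjoint sums of multiples of the vectors
$$
h_N=(1,2^{-1/p},\dots,N^{-1/p}).
$$
A count of entries shows that disjoint copies of $h_N$ combine according to the $\ell^p$-norm of the coefficients, apart from an error at each end of $h_N$ (Lemma \ref{count}). If $\ell^p$ is not represented and the first error is small, then the second must be large at every scale, and this forces dilations to grow faster than $m^{1/p}$ (Lemma \ref{growth}). Two applications of this fact prove the theorem. The results of \cite{A} on approximate eigenvalues of $D$ then follow as consequences (Theorem \ref{spectral} and Corollary \ref{cor}). We finish with Lorentz and Orlicz spaces, where the $\Delta_2$-condition is no longer needed.

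Several of the ingredients are known. It is a classical observation that a combination of disjoint copies of $t^{-1/p}$, $t>0$, with coefficients $a_k\ge 0$ is equimeasurable with $\|a\|_pt^{-1/p}$. For $p=2$ the normalized vectors $h_N$ are the embezzling states of van Dam and Hayden \cite{vDH}, and the first inequality of Lemma \ref{count} is their counting argument. Deriving geometric growth from the failure of an almost isometric estimate is a device familiar from James \cite{J}. Applying an estimate twice to gain an unbounded factor, and sampling a decreasing sequence at the powers of $2$, both have counterparts in \cite{A}, which builds on \cite{Kal}.

The membership of the two endpoints $1/\beta_X$ and $1/\alpha_X$ in ${\mathcal F}(X)$ is stated in \cite[Theorem 2.b.6]{LT2}; it is proved, without the fundamental type hypothesis, in \cite{A-11} for function spaces and in \cite{A} for sequence spaces. Function spaces of fundamental type are treated in \cite{A-21} and \cite{AC}. On $(0,\infty)$ the set ${\mathcal F}(X)$ can be disconnected \cite{A-21}, although the full spectrum of the generator of dilations fills the strip between the Boyd indices \cite{AdP} (see \cite{OT} for a recent application). We use none of these results.

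\section{Preliminaries.}
\label{prel}

\subsection{Symmetric sequence spaces.}

For a bounded real sequence $x$, let $x^*$ be the nonincreasing rearrangement of $|x|$. A {\it symmetric sequence space} is a nonzero Banach space $X\subset\ell^\infty$ such that $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|\le\|y\|$. As in \cite{A} and \cite{LT2}, all such spaces are assumed to be separable or to have the Fatou property. We need only the following standard consequence of either assumption:
\begin{equation}\label{trunc}
\|x\|=\lim_{N\to\infty}\Big\|\sum_{k=1}^Nx_ke_k\Big\|,\qquad x\in X.
\end{equation}
A norm without a subscript is that of $X$, scaled so that $\|e_1\|=1$. We put $\one_m:=e_1+\dots+e_m$, and $\phi(m):=\|\one_m\|$ is the {\it fundamental function}.

\subsection{Dilations and indices.}

The operator $\sigma_m$ repeats each entry of a sequence $m$ times, and $\sigma_{1/m}$ replaces each successive group of $m$ entries by a single entry, their mean. The norm $\|\sigma_mx\|$ is nondecreasing in $m$ and is at most $m\|x\|$. Set
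$$
A_m:=\inf_{x\ne0}\frac{\|\sigma_mx\|}{\|x\|},\qquad B_m:=\sup_{x\ne0}\frac{\|\sigma_mx\|}{\|x\|}.
$$
By \eqref{trunc}, it makes no difference whether $x$ runs over $X$ or over the set $c_{00}$ of finitely supported sequences. The {\it Boyd indices} are
\begin{equation}\label{Boyd}
\alpha_X=\lim_{m\to\infty}\frac{\log A_m}{\log m},\qquad \beta_X=\lim_{m\to\infty}\frac{\log B_m}{\log m},
\end{equation}
so that $0\le\alpha_X\le\beta_X\le1$. This agrees with the definition in \cite{A}, because $A_m=1/\|\sigma_{1/m}\|_{X\to X}$. Indeed, $\sigma_{1/m}\sigma_m=I$ gives $A_m\|\sigma_{1/m}\|_{X\to X}\ge1$. Conversely, $\sigma_m\sigma_{1/m}x$ is the mean of $m$ permutations of $x$ (cyclic within each group), so $A_m\|\sigma_{1/m}x\|\le\|x\|$.

Since $A_m^j\le A_{m^j}$ and $B_{m^j}\le B_m^j$ for all $j$, we have
\begin{equation}\label{AB}
A_m\le m^{\alpha_X},\qquad B_m\ge m^{\beta_X},\qquad m\in\N.
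\end{equation}
The space $X$ is of {\it fundamental type} if the limits \eqref{Boyd} are unchanged when $x$, in the definition of $A_m$ and $B_m$, is restricted to the vectors $\one_k$.

\subsection{Disjoint sums.}

For $x,y\in c_{00}$, let $x\oplus y$ be the sum of disjointly supported copies of $x$ and $y$. For $a\in\R^n\subset c_{00}$ put
$$
a\otimes x:=a_1x\oplus\dots\oplus a_nx.
$$
These vectors are defined up to a permutation, which does not affect their norms. With this convention, $\otimes$ is commutative, associative and distributive over $\oplus$, and $\one_m\otimes x=\sigma_mx$. Also, $\|x\oplus y\|\le\|x\|+\|y\|$.

We write $x\preceq y$ if $x^*\le y^*$. Equivalently, for each $s>0$, the vector $x$ has no more entries of modulus at least $s$ than $y$ has. This relation is preserved by $\oplus$ and $\otimes$, and it implies $\|x\|\le\|y\|$.

Throughout, $\theta:=1/p$. For given $p$, we call a nonzero $x\in c_{00}$ {\it $(n,\varepsilon)$-good} if
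\begin{equation}\label{good}
(1-\varepsilon)\|x\|\le\|a\otimes x\|\le(1+\varepsilon)\|x\|
\end{equation}
for all $a\in\R^n$ with $\|a\|_p=1$.

\section{Truncated power sequences and the growth of dilations.}

In this section $1\le p<\infty$ and $h_N:=\sum_{k=1}^Nk^{-\theta}e_k$.

\begin{lemma}\label{count}
If $a\in\R^n$ and $\|a\|_p=1$, then for every $N\in\N$
$$
a\otimes h_N\preceq h_{nN}\qquad\text{and}\qquad h_N\preceq\one_n\oplus(a\otimes h_N).
$$
\end{lemma}

\begin{proof}
Fix $t>0$ and count the entries of modulus at least $t^{-\theta}$. The vector $h_N$ has $\min(\lfloor t\rfloor,N)$ of them, and $a\otimes h_N$ has
$$
d=\sum_{i=1}^n\min\big(\lfloor|a_i|^pt\rfloor,N\big).
$$
Clearly $d\le\min(\lfloor t\rfloor,nN)$, which is the first relation. The $i$-th summand is at least $|a_i|^p\min(t,N)-1$, so $\min(t,N)\le n+d$. This gives the second relation, since for $t\ge1$ all $n$ nonzero entries of $\one_n$ are counted, while for $t<1$ no entry of $h_N$ is counted.
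\end{proof}

\begin{lemma}\label{growth}
Suppose that, for some $n\ge2$ and $\varepsilon\in(0,1)$, there is no $(n,\varepsilon)$-good vector. Then there are $c,\delta>0$ with the following property. Let $y=(y_i)$ be a nonzero finite sequence, let $N_i\in\N$, and put
$$
x:=\bigoplus_iy_ih_{N_i},\qquad z:=\bigoplus_iy_iN_i^{-\theta}\one_{N_i},
$$
so that $z\preceq x$. If $n\|y\|\le\varepsilon\|x\|$, then
\begin{equation}\label{grow}
\|\sigma_mz\|\ge c\,m^{\theta+\delta}\|z\|\qquad\text{for all }m\in\N.
\end{equation}
\end{lemma}

\begin{proof}
Define $\delta$ by $n^\delta=1+\varepsilon$, and let $x^{(j)}:=\bigoplus_iy_ih_{n^jN_i}$ for $j\ge0$. If $a\in\R^n$ and $\|a\|_p=1$, then Lemma \ref{count}, applied to each summand, gives
$$
a\otimes x^{(j)}\preceq x^{(j+1)}\qquad\text{and}\qquad x^{(j)}\preceq\sigma_ny\oplus(a\otimes x^{(j)}).
$$
Since $\|\sigma_ny\|\le n\|y\|\le\varepsilon\|x\|\le\varepsilon\|x^{(j)}\|$, it follows that
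$$
(1-\varepsilon)\|x^{(j)}\|\le\|a\otimes x^{(j)}\|\le\|x^{(j+1)}\|.
$$
But $x^{(j)}$ is not $(n,\varepsilon)$-good. Hence $\|x^{(j+1)}\|>(1+\varepsilon)\|x^{(j)}\|$ for every $j\ge0$, and so
$$
\|x^{(j+1)}\|-\|x^{(j)}\|\ge\varepsilon(1+\varepsilon)^j\|x\|\ge\varepsilon n^{j\delta}\|z\|.
$$
On the other hand, $h_{nN}\preceq h_N\oplus N^{-\theta}\one_{nN}$ for every $N$. Taking $N=n^jN_i$, we get $x^{(j+1)}\preceq x^{(j)}\oplus n^{-j\theta}\sigma_{n^{j+1}}z$, whence
$$
\|x^{(j+1)}\|-\|x^{(j)}\|\le n^{1-j\theta}\|\sigma_{n^j}z\|.
$$
Thus $\|\sigma_{n^j}z\|\ge(\varepsilon/n)\,n^{j(\theta+\delta)}\|z\|$. Choosing $j$ with $n^j\le m<n^{j+1}$, we obtain \eqref{grow} with $c=\varepsilon n^{-1-\theta-\delta}$.
\end{proof}

\section{Symmetric finite representability of $\ell^p$ and the Boyd indices.}

\begin{theor}\label{main}
For an arbitrary symmetric sequence space $X$ and $1\le p\le\infty$, the following are equivalent:

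(i) $\ell^p$ is symmetrically block finitely represented in $\{e_k\}$;

(ii) $p\in{\mathcal F}(X)$;

(iii) $p\in{\mathcal F}_c(X)$;

(iv) $\alpha_X\le1/p\le\beta_X$;

(v) an $(n,\varepsilon)$-good vector exists for all $n\ge2$ and $\varepsilon\in(0,1)$.

\noindent In particular, ${\mathcal F}(X)={\mathcal F}_c(X)=[1/\beta_X,1/\alpha_X]$.
\end{theor}

\begin{proof}
For $(v)\Longrightarrow(i)$, take $n$ successive copies of $x/\|x\|$, where $x$ is $(n,\varepsilon)$-good and $\varepsilon$ is small. The implications $(i)\Longrightarrow(ii)\Longrightarrow(iii)$ hold by definition.

\smallskip
$(iii)\Longrightarrow(iv)$. If $x_1,\dots,x_n$ are as in \eqref{def}, then $\|\sigma_nx_1\|=\|x_1+\dots+x_n\|$. So the ratio $\|\sigma_nx_1\|/\|x_1\|$ lies between $C^{-2}n^\theta$ and $C^2n^\theta$. Hence $A_n\le C^2n^\theta$ and $B_n\ge C^{-2}n^\theta$ for all $n$, and \eqref{Boyd} gives (iv).

\smallskip
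$(iv)\Longrightarrow(v)$. If $p=\infty$, then $\alpha_X=0$, and by \eqref{AB} there is a nonzero $x\in c_{00}$ with $\|\sigma_nx\|\le(1+\varepsilon)\|x\|$. This vector is $(n,\varepsilon)$-good, because $x\preceq a\otimes x\preceq\sigma_nx$ whenever $a\in\R^n$ and $\|a\|_\infty=1$.

Now let $p<\infty$, and suppose that for some $n$ and $\varepsilon$ there is no $(n,\varepsilon)$-good vector. Take $c$ and $\delta$ from Lemma \ref{growth}. We shall show that the dilations of $e_1$, and then those of all vectors, grow at least like $m^{\theta+\delta}$.

\smallskip
{\it Step 1. There is $c'>0$ such that $\phi(m)\ge c'm^{\theta+\delta}$ for all $m$.}

Put $K:=n/\varepsilon$. We claim that $\|h_N\otimes y\|>K\|y\|$ for some $N\in\N$ and $y\in c_{00}$. Suppose not. Among the entries $(kl)^{-\theta}$, $1\le k,l\le N$, of $h_N\otimes h_N$, exactly $M:=\sum_{k=1}^N\lfloor N/k\rfloor$ are at least $N^{-\theta}$. Therefore
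$$
N^{-\theta}\|\sigma_My\|\le\|h_N\otimes h_N\otimes y\|\le K^2\|y\|,\qquad y\in c_{00}.
$$
Since $\theta\le\beta_X$, \eqref{AB} yields $M^\theta\le B_M\le K^2N^\theta$. This is false for large $N$, as $\theta>0$ and $M/N\ge\sum_{k=1}^N1/k-1\to\infty$. The claim is proved.

Apply Lemma \ref{growth} to this $y$, with all $N_i=N$. We get a nonzero $z\in c_{00}$ satisfying \eqref{grow}. By the triangle inequality $\|\sigma_mz\|\le\|z\|_1\phi(m)$, so we may take $c'=c\|z\|/\|z\|_1$.

\smallskip
{\it Step 2. There is $c''>0$ such that $A_m\ge c''m^{\theta+\delta}$ for all $m$.}

Fix $L\in\N$ so large that the integers $N_i:=2^iL$ satisfy $\sum_{i\ge0}N_i^{-\delta}\le c'/K$. Given a nonzero $u=u^*\in c_{00}$, put $y_i:=N_i^\theta u_{2^i}$ for $i\ge0$, and let $x$ and $z$ be the corresponding vectors of Lemma \ref{growth}. Then
$$
z=\bigoplus_{i\ge0}u_{2^i}\one_{N_i}=\sigma_Lv,\qquad\text{where } v_k:=u_{2^i}\text{ for }2^i\le k<2^{i+1}.
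$$
As $u$ is nonincreasing, $u_k\le v_k\le u_{\lceil k/2\rceil}$, and hence $u\preceq z\preceq\sigma_{2L}u$.

By Step 1, $\|z\|\ge u_{2^i}\phi(N_i)\ge c'y_iN_i^\delta$ for each $i$. Consequently,
$$
\|y\|\le\sum_{i\ge0}y_i\le\frac{\|z\|}{c'}\sum_{i\ge0}N_i^{-\delta}\le\frac{\|z\|}{K}\le\frac{\varepsilon}{n}\|x\|.
$$
So Lemma \ref{growth} applies, and for all $m$
$$
2L\|\sigma_mu\|\ge\|\sigma_mz\|\ge c\,m^{\theta+\delta}\|z\|\ge c\,m^{\theta+\delta}\|u\|.
$$
Since $c$ and $L$ do not depend on $u$, we may take $c''=c/(2L)$.

\smallskip
Step 2 and \eqref{Boyd} give $\alpha_X\ge\theta+\delta$, which contradicts (iv).
\end{proof}

\section{Approximate eigenvalues of the operator $D$.}

A number $\lambda$ is an {\it approximate eigenvalue} of $D$ in $X$ if $\|Dg_l-\lambda g_l\|\to0$ for some sequence of unit vectors $g_l\in X$. For separable $X$, the next statement is \cite[Theorem 3]{A}. The construction of approximate eigenvectors below is the one used there, with weights inserted to cover $p=\infty$.

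\begin{theor}\label{spectral}
Let $X$ be a symmetric sequence space and $1\le p\le\infty$. The conditions of Theorem \ref{main} hold if and only if $2^{1/p}$ is an approximate eigenvalue of $D$ in $X$.
\end{theor}

\begin{proof}
Let $\lambda>0$ be an approximate eigenvalue, with corresponding unit vectors $g_l$. For each fixed $j$ we have $\|D^jg_l-\lambda^jg_l\|\to0$, so $\|\sigma_{2^j}g_l\|=\|D^jg_l\|\to\lambda^j$. Hence $A_{2^j}\le\lambda^j\le B_{2^j}$, and \eqref{Boyd} gives
\begin{equation}\label{incl}
2^{\alpha_X}\le\lambda\le2^{\beta_X}.
\end{equation}
For $\lambda=2^{1/p}$ this is condition (iv).

Conversely, assume (v), fix $m\in\N$, and let $x$ be a $(2^{2m+1},1/2)$-good vector of norm $1$. After a permutation, $x$ is supported in some interval $[2^r,2^{r+1})$. Put $T:=2^{-\theta}D$. Then $T^jx$ is a copy of $2^{-j\theta}\one_{2^j}\otimes x$ supported in $[2^{r+j},2^{r+j+1})$. Thus, for any reals $b_0,\dots,b_{2m}$, the vector $\sum_jb_jT^jx$ is a copy of $a\otimes x$, where $a=\bigoplus_jb_j2^{-j\theta}\one_{2^j}$. Here $a$ has fewer than $2^{2m+1}$ nonzero entries and $\|a\|_p=\|b\|_p$, so \eqref{good} gives
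$$
\frac12\|b\|_p\le\Big\|\sum_{j=0}^{2m}b_jT^jx\Big\|\le\frac32\|b\|_p.
$$
Take $b_j:=\min(j,2m-j)$ and $g:=\sum_{j=0}^{2m}b_jT^jx$. At least $m$ of the $b_j$ are at least $m/2$, so $\|g\|\ge m^{1+\theta}/4$. Since $b_0=b_{2m}=0$, we have
$$
Tg-g=\sum_{j=1}^{2m}(b_{j-1}-b_j)T^jx,
$$
with all coefficients equal to $\pm1$. Therefore $\|Tg-g\|\le\frac32(2m)^\theta\le\frac{12}{m}\|g\|$. As $m$ is arbitrary, $2^\theta$ is an approximate eigenvalue of $D$.
\end{proof}

For separable spaces of fundamental type, the following is \cite[Corollary~10]{A}.

\begin{cor}\label{cor}
In every symmetric sequence space $X$, the positive approximate eigenvalues of $D$ form the interval $[2^{\alpha_X},2^{\beta_X}]$. For $\lambda>0$, the operator $D-\lambda I$ is an isomorphic embedding, or equivalently has closed range, exactly when $\lambda$ lies outside this interval.
\end{cor}

\begin{proof}
The first assertion follows from \eqref{incl} and Theorem \ref{spectral}. If $Dx=\lambda x$, then $x_1=0$ and $\lambda x_k=x_{\lfloor k/2\rfloor}$ for $k\ge2$, so $x=0$. Being injective, $D-\lambda I$ has closed range if and only if it is bounded below, that is, if and only if $\lambda$ is not an approximate eigenvalue.
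\end{proof}

\section{The case of Lorentz and Orlicz spaces.}

The fundamental type property is now needed only to compute the endpoints of ${\mathcal F}(X)$ from $\phi$. Put
$$
\mu_X:=\lim_{m\to\infty}\frac{1}{\log m}\log\inf_{k\in\N}\frac{\phi(mk)}{\phi(k)},\qquad
\nu_X:=\lim_{m\to\infty}\frac{1}{\log m}\log\sup_{k\in\N}\frac{\phi(mk)}{\phi(k)}.
$$
All spaces in this section have the Fatou property.

\subsection{Lorentz spaces.}

Let $1\le q<\infty$ and $1=w_1\ge w_2\ge\dots>0$. The Lorentz space $X=\lambda_q(w)$ has the norm $\|x\|=(\sum_k(x_k^*w_k)^q)^{1/q}$, so $\phi(m)=(\sum_{k\le m}w_k^q)^{1/q}$. As in \cite{A}, summation by parts gives
$$
\|\sigma_mx\|^q=\sum_{k\ge1}\big((x_k^*)^q-(x_{k+1}^*)^q\big)\phi(mk)^q,\qquad x\in c_{00}.
$$
Comparing this with the case $m=1$, we get $\alpha_X=\mu_X$ and $\beta_X=\nu_X$. By Theorem \ref{main}, ${\mathcal F}(X)={\mathcal F}_c(X)=[1/\nu_X,1/\mu_X]$, which recovers \cite[Theorem 6]{A}.

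\subsection{Orlicz spaces.}

Let $\Phi$ be an Orlicz function with $\Phi(1)=1$, and let $X=l_\Phi$ carry the norm $\|x\|=\inf\{s>0:\sum_k\Phi(|x_k|/s)\le1\}$. Then $\phi(m)=1/\Phi^{-1}(1/m)$, and it is known that $\alpha_X=\mu_X$ and $\beta_X=\nu_X$ (see \cite{Boyd}, \cite{Ma}). So again ${\mathcal F}(X)={\mathcal F}_c(X)=[1/\nu_X,1/\mu_X]$. This extends \cite[Theorem 7]{A} to Orlicz functions that fail the $\Delta_2$-condition at zero.

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, {\it Topics in Banach Space Theory}, Springer, New York, 2006.

\bibitem{AdP} W. Arendt and B. de Pagter, {\it Spectrum and asymptotics of the Black--Scholes partial differential equation in $(L^1,L^\infty)$-interpolation spaces}, Pacific J. Math. {\bf 202} (2002), 1--36.

\bibitem{A-11} S. V. Astashkin, {\it On the finite representability of $\ell_p$-spaces in rearrangement invariant spaces}, St. Petersburg Math. J. {\bf 23} (2012), 257--273.

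\bibitem{A-21} S. V. Astashkin, {\it Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $(0,\infty)$}, arXiv:2104.13077.

\bibitem{A} S. V. Astashkin, {\it A characterization of $\ell^p$-spaces symmetrically finitely represented in symmetric sequence spaces}, arXiv:2105.06871.

\bibitem{AC} S. V. Astashkin and G. P. Curbera, {\it Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $[0,1]$}, arXiv:2204.13904.

\bibitem{Boyd} D. W. Boyd, {\it Indices for the Orlicz spaces}, Pacific J. Math. {\bf 38} (1971), 315--323.

\bibitem{vDH} W. van Dam and P. Hayden, {\it Embezzling entangled quantum states}, arXiv:quant-ph/0201041.

\bibitem{J} R. C. James, {\it Uniformly non-square Banach spaces}, Ann. of Math. {\bf 80} (1964), 542--550.

\bibitem{Kal} N. J. Kalton, {\it Calder\'on couples of rearrangement invariant spaces}, Studia Math. {\bf 106} (1993), 233--277.

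\bibitem{Kriv} J. L. Krivine, {\it Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. {\bf 104} (1976), 1--29.

\bibitem{Lem} H. Lemberg, {\it Nouvelle d\'emonstration d'un th\'eor\`eme de J. L. Krivine sur la finie repr\'esentation de $\ell_p$ dans un espace de Banach}, Israel J. Math. {\bf 39} (1981), 341--348.

\bibitem{LT2} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II. Function Spaces}, Springer, Berlin, 1979.

\bibitem{Ma} L. Maligranda, {\it Indices and interpolation}, Dissertationes Math. {\bf 234} (1985).

\bibitem{OT} B. Ozbekbay and K. Tulenov, {\it The fine spectrum of the Hilbert transform on symmetric spaces}, arXiv:2612.23877.

\bibitem{Ros} H. P. Rosenthal, {\it On a theorem of J. L. Krivine concerning block finite representability of $\ell^p$ in general Banach spaces}, J. Funct. Anal. {\bf 28} (1978), 197--225.

\bibitem{Tsi} B. S. Tsirelson, {\it Not every Banach space contains an imbedding of $\ell_p$ or $c_0$}, Funct. Anal. Appl. {\bf 8} (1974), 138--141.

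\end{thebibliography}

\end{document}
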